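\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\sh}{\mathsf{s}}

\title{A short proof of the Quantum Dynamical coBoundary Equation\\
for $U_q(sl(n+1))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(x)$ be the standard dynamical cocycle of $U_q(sl(n+1))$ and let $J$ be
the Cremmer--Gervais cocycle. Buffenoir, Roche and Terras proved that
\begin{equation*}
F(x)=\Delta(M(x))\,J\,M_2(x)^{-1}M_1(xq^{h_2})^{-1}
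\end{equation*}
for an explicit infinite product $M(x)$. Their argument rests on a hexagonal
relation between the $R$-matrix and the building blocks of $M(x)$.

We prove the same theorem, with the same $M(x)$ and $J$, without that relation.
In the vector representation the two building blocks come from a single
bidiagonal matrix, read with a shift of one row, and this persists in tensor
powers. The shift turns the linear equation that defines $F(x)$ into the one
that defines $J$. The cocycle identity for $J$ follows as a corollary.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{History of the question}

The Quantum Dynamical Yang--Baxter Equation goes back to Gervais--Neveu
\cite{GN} and Felder \cite{Fe}. Its standard universal solution is obtained by
twisting the $R$-matrix with a dynamical cocycle $F(x)$. Babelon \cite{Bab}
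found this cocycle for $sl(2)$, in the form of a dynamical coboundary. In
general it is the triangular solution of a linear equation \cite{ABRR,JKOS}.

In the vector representation of $sl(n+1)$, Cremmer and Gervais \cite{CG} removed
the dynamical parameter by means of a Vandermonde matrix. Such a gauge
transformation can exist only in type $A$ \cite{BDF}. The resulting constant
$R$-matrix comes from a universal cocycle $J$ \cite{ESS}. Buffenoir and Roche
\cite{BR} conjectured that $F(x)$ and $J$ are related by a universal element
$M(x)$, given by an infinite product, and they treated the case $n=1$.

The conjecture was proved by Buffenoir, Roche and Terras \cite{BRT}. They build
$M(x)$ from two products of $q$-exponentials, and proceed as follows.
\begin{enumerate}
\item They compute the coproducts of the two building blocks.
\item They prove a hexagonal relation, by a matrix computation in the tensor
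square of the vector representation and four fusion identities in three tensor
factors.
\item They establish a product formula for an auxiliary two-tensor made from $J$
and the upper triangular factor of $M(x)$.
\item They move the lower building block through this product, one hexagon at a
time, and arrive at the linear equation for $F(x)$.
\end{enumerate}
The cocycle identity for their $J$ is a separate computation. Their later work on
the affine case \cite{BRT2} also goes through the hexagonal relation. Kalmykov
\cite{Ka} obtained the rational analogue of the gauge transformation from
Kostant--Whittaker reduction and a projector built from Yangian minors; the
$q$-deformation of his construction is stated there as an expectation. We know
of no other proof of the theorem for $n\geq2$.

\subsection{Description of the proof and content of this article}

We keep the first of the four steps. In place of the other three, we write the
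coboundary equation as an equality $X=Y$, where $X$ contains $F(x)$ and $Y$
contains $J$, and show that $X$ and $Y$ satisfy the same nilpotent recursion. For
$Y$ this follows from the definition of $J$. For $X$ it is obtained by
multiplying a linear equation by a shift operator. The properties of this
operator (Lemma~\ref{lem:shift}) and this use of it are the new ingredients. No
matrix entry of $R$ is computed, and the coboundary equation is proved without
any identity in three tensor factors.

The remaining ingredients have the following sources. The formulas for $M(x)$ and
$J$ are those of \cite{BRT}. Lemma~\ref{lem:cop} is a compact form of
computations made there, and Lemma~\ref{lem:X} is a variant of the treatment of
the lower triangular factor in that paper. We prove both, and assume no result of
\cite{BRT}. The Cartan twist that shortens our formulas is of the kind introduced
by Sevostyanov \cite{Se} and used in \cite{BRT2}. The method of characterizing
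twists by linear equations comes from \cite{ABRR,JKOS,ESS}.

Sections~\ref{sec:Uq} and~\ref{sec:dyn} fix the conventions and formulate the
problem. Section~\ref{sec:proof} states and proves the theorem. The Appendix,
which the proof does not use, recovers the abstract sufficient conditions of
\cite{BRT} from the same argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results on $U_q(sl(n+1))$}\label{sec:Uq}

\subsection{Basic Results}

Let $\mathfrak g=sl(n+1)$ with $n\geq1$. Let $0<|q|<1$, and fix a logarithm of
$q$. We write $\alpha_i$ and $h_i$ $(1\leq i\leq n)$ for the simple roots and
coroots, and define $\zeta_i\in\mathfrak h$ by $\alpha_j(\zeta_i)=\delta_{ij}$.
With $\zeta_0=\zeta_{n+1}=0$ we have $h_i=2\zeta_i-\zeta_{i-1}-\zeta_{i+1}$. Put
\begin{equation*}
k_i=q^{2(\zeta_i-\zeta_{i-1})}\qquad(1\leq i\leq n+1).
\end{equation*}
The usual generators of $U_q(\mathfrak g)$ have the coproducts
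$\Delta(q^h)=q^h\otimes q^h$ and
\begin{equation}\label{Delta}
\Delta(e_i)=e_i\otimes q^{h_i}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+q^{-h_i}\otimes f_i .
\end{equation}

Modules are finite dimensional sums of weight spaces $W[\mu]$ with integral
weights. Series, and functions of Cartan elements, are understood as operators on
all modules. We extend scalars to $\KK=\mathbb C(\nu_1,\dots,\nu_n)$ and put
$\nu_{n+1}=(\nu_1\cdots\nu_n)^{-1}$. In products the index increases from left to
right. Subscripts $1,2,3$ on other operators indicate tensor factors.

We use two textbook facts (see \cite[Chapters 5--7]{Ja}).
\begin{itemize}
\item[(R)] The standard $R$-matrix satisfies
$R\,\Delta(a)=\Delta^{\rm op}(a)R$. It has the form $R=K\widehat R$, where
$K=K_{21}=q^{\sum_ih_i\otimes\zeta_i}$ and
$\widehat R=1+\sum_{\beta>0}\widehat R_\beta$ with
$\widehat R_\beta\in U_q(\mathfrak n_+)_\beta\otimes U_q(\mathfrak n_-)_{-\beta}$.
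Thus conjugation by $\widehat R$ fixes $\Delta(q^h)$ and replaces $h_i$ by $-h_i$
on the right hand sides of \eqref{Delta}.
\item[(V)] The simple module $V_\lambda$ of highest weight $\lambda$ is a summand
of $V^{\otimes m}$, where $V$ is the vector representation and
$m=\sum_i i\,\lambda(h_i)$. If $\xi$ is the projection of $V_\lambda$ on its
highest weight space, then
$\{y\in U_q(\mathfrak n_+):\xi y=0\}
=\sum_ie_i^{\lambda(h_i)+1}U_q(\mathfrak n_+)$.
In particular, a homogeneous $y\neq0$ has $\xi y\neq0$ once all the
$\lambda(h_i)$ are large.
\end{itemize}

For a family $a_1,\dots,a_n$ of nilpotent operators we set
\begin{equation*}
\cE(a_i)=\prod_{i=1}^n e_{q^{-1}}^{a_i},\qquad
e_{q^{-1}}^{z}=\sum_{m\geq0}z^m\prod_{j=1}^m\frac{1-q^{-2}}{1-q^{-2j}} .
\end{equation*}
By the $q$-binomial formula, $ba=q^{-2}ab$ implies
$e_{q^{-1}}^{a+b}=e_{q^{-1}}^ae_{q^{-1}}^b$. Hence
\begin{equation}\label{split}
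\cE(a_i+b_i)=\cE(a_i)\,\cE(b_i)\qquad\text{if}\quad
b_ia_j=q^{-2\delta_{ij}}a_jb_i\ \text{ for all } i\leq j .
\end{equation}

\subsection{A Cartan Twist and the Cremmer--Gervais coCycle}

Let $S^{[r]}=q^{\sum_{i=1}^{n-r}\zeta_i\otimes\zeta_{i+r}}$ and $S=S^{[1]}$.
Define
\begin{gather*}
\Theta=S^{-1}\widehat R\,S,\qquad \Delta^S(a)=S^{-1}\Delta(a)S,\qquad
\nabla(a)=\Theta\,\Delta^S(a)\,\Theta^{-1},\\
\te_i=q^{\zeta_{i-1}}e_i,\qquad \tf_i=q^{-\zeta_{i-1}-h_i-1}f_i .
\end{gather*}
We have $S^{-1}(e_i\otimes1)S=e_i\otimes q^{-\zeta_{i+1}}$ and
$S^{-1}(1\otimes e_i)S=q^{-\zeta_{i-1}}\otimes e_i$, and the same formulas with
opposite exponents for $f_i$. So \eqref{Delta} and (R) give
\begin{equation}\label{four}
\begin{aligned}
\Delta^S(\te_i)&=\te_i\otimes k_{i+1}^{-1}+1\otimes\te_i, &\qquad
\nabla(\te_i)&=1\otimes\te_i+\te_i\otimes k_i^{-1},\\
\Delta^S(\tf_i)&=q^{-2h_i}\otimes\tf_i+\tf_i\otimes k_{i+1}, &
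\nabla(\tf_i)&=\tf_i\otimes k_{i+1}+1\otimes\tf_i .
\end{aligned}
\end{equation}

Let $\cN$ be the $\KK$-algebra generated by the $\te_i$, completed with respect to
the weight grading. Its component of weight $\beta=\sum_i m_i\alpha_i$ is spanned
by $q^{\sum_im_i\zeta_{i-1}}U_q(\mathfrak n_+)_\beta$. By (V), an element of $\cN$
is determined by its action on modules. When a module $W$ is placed in the second
tensor factor, the conjugation formulas above show that
$\Theta\in\cN\otimes\End W$.

The shift $\tau$ is the $\KK$-linear algebra endomorphism of
$U_q(\mathfrak b_+)$ given by $\tau(e_i)=e_{i-1}$ and
$\tau(\zeta_i)=\zeta_{i-1}$ for $1\leq i\leq n$, where $e_0=0$. It acts on $\cN$ by
$\tau(\te_i)=\te_{i-1}$, with $\te_0=0$. On $\cN$ the power $\tau^n$ is the counit
$\varepsilon$. We write $\tau_1=\tau\otimes\id$ and
$\varepsilon_1=\varepsilon\otimes\id$.

The Cremmer--Gervais cocycle, in the form given in \cite{BRT}, is the finite
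product
\begin{equation*}
J=\prod_{r\geq1}S^{[r]}\,(S^{[r+1]})^{-1}\,\tau_1^r(\widehat R).
\end{equation*}
We do not assume that it is a cocycle. Since $\tau_1^r(S)=S^{[r+1]}$, the element
$\bar J=S^{-1}J$ equals $\prod_{r\geq1}\tau_1^r(\Theta)$. Therefore
\begin{equation}\label{Jrec}
\bar J=\tau_1(\Theta\,\bar J).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results on Dynamical coCycles}\label{sec:dyn}

\subsection{The Standard Dynamical coCycle}

The dynamical variables are given by $x_i^2=\nu_i/\nu_{i+1}$. We usually omit the
argument $x$, and abbreviate
\begin{equation*}
a'=a_1(xq^{h_2}).
\end{equation*}
Thus $a'$ is $a$ acting in the first factor, with each $\nu_i$ replaced by
$\nu_i\,(1\otimes k_i)$. The map $a\mapsto a'$ is multiplicative, and $a'$
commutes with all functions of the Cartan elements of the second factor.

The diagonal element
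\begin{equation*}
B=\prod_{j=1}^nx_j^{2\zeta_j}q^{h_j\zeta_j}
 =\prod_{j=1}^n(\nu_1\cdots\nu_j)^{h_j}q^{h_j\zeta_j}
\end{equation*}
satisfies $B'=B_1K^2$ and $\Delta(B)=\Delta^S(B)=\nabla(B)=B'B_2$. Its values
$B(\mu)\in\KK$ on different weights $\mu$ are different.

Let $\mathcal A$ be a $\KK$-algebra and $W$ a module. We call
$T\in\mathcal A\otimes\End W$ \emph{unitriangular} if $T-1$ strictly lowers the
weights of $W$. The following lemma is the usual argument of \cite{ABRR}.

\begin{lemma}\label{lem:tri}
Let $T\in\mathcal A\otimes\End W$ be unitriangular, and let $B$ act on $W$. There
is a unique unitriangular $Z\in\mathcal A\otimes\End W$ with $B^{-1}TZB=Z$. If
$\mathcal A=\KK$, then $\prod_{r\geq1}B^{-r}TB^r$ converges to $Z$ wherever $T$
is regular and all the $|x_i|$ are small enough.
\end{lemma}

\begin{proof}
For $\lambda<\mu$, the block of the equation from $W[\mu]$ to $W[\lambda]$ is
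\begin{equation*}
\big(B(\lambda)/B(\mu)-1\big)Z_{\lambda\mu}
=\sum_{\lambda<\eta\leq\mu}T_{\lambda\eta}Z_{\eta\mu}.
\end{equation*}
This determines $Z$ recursively. The partial products are the successive images
of $1$ under the linear map $a\mapsto B^{-1}TaB$, which fixes $Z$. On strictly
lowering operators, such as $Z-1$, this map has the eigenvalues
$B(\mu)/B(\lambda)$ with $\mu-\lambda=\sum_im_i\alpha_i>0$. They are constant
multiples of $\prod_ix_i^{2m_i}$, so they have modulus less than $1$ for small
$x$.
\end{proof}

The \emph{standard dynamical cocycle} $F$ is the solution, unitriangular in the
second factor, of the ABRR equation
\begin{equation}\label{ABRR}
B_2^{-1}\widehat R\,F\,B_2=F .
\end{equation}
It has weight zero, by uniqueness. By the theorem of \cite{ABRR} it satisfies
\begin{equation}\label{QDCE}
(\Delta\otimes\id)(F(x))\,F_{12}(xq^{h_3})=(\id\otimes\Delta)(F(x))\,F_{23}(x).
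\end{equation}
Put $R(x)=F_{21}^{-1}RF$. Using \eqref{ABRR} and then its flip, we get
\begin{equation}\label{Rlin}
R_{12}(x)B_2R_{21}(x)=F_{21}^{-1}\Delta(B)\,B_1^{-1}\widehat R_{21}F_{21}
=\Delta(B)B_1^{-1}=B_2K^2 .
\end{equation}

\subsection{The coBoundary Problem}

Let $\tilde\KK=\mathbb C(\tilde\nu_1,\dots,\tilde\nu_n)$, where
$\tilde\nu_i^{2(n+1)}=\nu_i$ and $\tilde\nu_1\cdots\tilde\nu_{n+1}=1$. An element
$M$ with coefficients in $\tilde\KK$ is \emph{almost $\nu$-rational} if, for some
invertible diagonal element $b$ over $\tilde\KK$, both $b^{-1}M$ and
$\Delta(b)\,b_2^{-1}b'^{-1}$ have coefficients in $\KK$.

\begin{problem}[Strong Quantum Dynamical coBoundary Problem \cite{BRT}]
\label{pb}
Find an invertible, almost $\nu$-rational $M$ such that
\begin{equation}\label{QDBE}
F(x)=\Delta(M(x))\,J\,M_2(x)^{-1}M_1(xq^{h_2})^{-1}.
\end{equation}
\end{problem}

The formulation in \cite{BRT} also requires that the right hand side have weight
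zero and satisfy \eqref{QDCE} and \eqref{Rlin}. These are properties of $F$, so
they follow from \eqref{QDBE}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solving the coBoundary Problem}\label{sec:proof}

\begin{theorem}[Buffenoir--Roche--Terras]\label{thm}
Define
\begin{equation}\label{blocks}
H=\prod_{i=1}^n\nu_{i+1}^{\zeta_i/2}q^{-\zeta_i^2/2},\qquad
C=\cE(-\nu_{i+1}^{-1}\te_i),\qquad T=\cE(\nu_{i+1}\tf_i),
\end{equation}
and
\begin{equation}\label{M}
L=\prod_{r\geq1}B^{-r}\,T\,B^r,\qquad U=\prod_{r=0}^{n-1}\tau^r(C),\qquad
M=H\,L^{-1}U .
\end{equation}
On each module the product $L$ converges, for small $|x_i|$, to a rational
function of $\nu$. The element $M$ solves Problem~\ref{pb}.
\end{theorem}

This is the theorem of \cite[Section 5.2]{BRT}, where $H,L,U,C,T$ are denoted by
$\mathcal M^{(0)}$, $\mathcal M^{(-)}$, $\mathcal M^{(+)}$, $\mathfrak C^{[+]}$,
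$(\mathfrak C^{[-]})^{-1}$.

Set $A=B^{-1}T$. Lemma~\ref{lem:tri} gives the convergence and rationality of $L$,
shows that $L$ is unitriangular, and gives
\begin{equation}\label{Ldiag}
L^{-1}A\,L=B^{-1}.
\end{equation}
The proof of \eqref{QDBE} takes three lemmas. Throughout, $W$ is an arbitrary
module placed in the second tensor factor.

\subsection{Coproducts of the Building Blocks}

\begin{lemma}\label{lem:cop}
We have
\begin{gather}
\Delta^S(C)=C'C_2,\qquad \Delta^S(A)=A_2A',\qquad \nabla(A)=A'A_2,\label{copA}\\
\Delta^S(U)=C'\,\tau_1(\nabla(U)).\label{copU}
\end{gather}
\end{lemma}

\begin{proof}
Write any of the four right hand sides of \eqref{four} as $a_i+b_i$, in the order
displayed. We have $k_i\te_j=q^{2\delta_{ij}-2\delta_{i,j+1}}\te_jk_i$, and the
same relation with the opposite exponent for $\tf_j$. In all four cases this gives
$b_ia_j=q^{-2\delta_{ij}+2\delta_{i,j+1}}a_jb_i$. So \eqref{split} applies, also
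after multiplying $a_i$ and $b_i$ by a scalar depending on $i$.

Since $q^{-2h_i}\otimes\tf_i=B'(1\otimes\tf_i)B'^{-1}$, the second line of
\eqref{four} gives $\Delta^S(T)=B'T_2B'^{-1}T'$ and $\nabla(T)=T'T_2$. Multiplying
on the left by $(B'B_2)^{-1}$ gives the two formulas for $A$.

Define $\KK$-algebra morphisms $\ell,\bar\ell:\cN\to\cN\otimes\End W$ by
$\ell(\te_i)=\te_i\otimes k_{i+1}^{-1}$ and
$\bar\ell(\te_i)=\te_i\otimes k_i^{-1}$. They exist because $\cN$ is graded by
weights, and they satisfy $\tau_1\bar\ell=\ell\tau$ and $\ell(C)=C'$. Each
$C^{(r)}=\tau^r(C)$ has the form $\cE(c_i\te_i)$ with $c_i\in\KK$. So the first
line of \eqref{four} gives
\begin{equation}\label{copC}
\Delta^S(C^{(r)})=\ell(C^{(r)})\,C^{(r)}_2,\qquad
\nabla(C^{(r)})=C^{(r)}_2\,\bar\ell(C^{(r)}).
\end{equation}
The case $r=0$ completes \eqref{copA}. Finally, as $C^{(n)}=1$,
\begin{equation*}
\Delta^S(U)=\prod_{r=0}^{n-1}\ell(C^{(r)})\,C^{(r)}_2
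=C'\prod_{r=0}^{n-1}C^{(r)}_2\,\ell(C^{(r+1)})=C'\,\tau_1(\nabla(U)).
\end{equation*}
This proves \eqref{copU}.
\end{proof}

\subsection{The Shift Operator}

Choose a basis $u_1,\dots,u_{n+1}$ of $V$ with
$k_ju_i=q^{2\delta_{ij}-2/(n+1)}u_i$ and $\te_iu_{i+1}=u_i$. Put $u_0=u_{n+2}=0$.
Since $\te_i\tf_iu_i=e_if_iu_i=u_i$, we have $\tf_iu_i=u_{i+1}$ for $i\leq n$. We
also have $Bu_i=q^{n/(n+1)}\nu_iu_i$. Define two operators on $V$, independent of
$\nu$, by
\begin{equation*}
\sh\,u_i=q^{n/(n+1)}u_{i-1},\qquad \Pi\,u_i=(1-\delta_{i,n+1})\,u_i
\qquad(1\leq i\leq n+1).
\end{equation*}
Let $U_q(\mathfrak g)$ act on $V^{\otimes m}=V^{\otimes(m-1)}\otimes V$ through
$\Delta^S$, inductively. This module is isomorphic to the usual tensor power. On
it we write $\sh$ and $\Pi$ for $\sh^{\otimes m}$ and $\Pi^{\otimes m}$.

\begin{lemma}\label{lem:shift}
Let $y\in\cN$. On every $V^{\otimes m}$ with $m\geq 1$,
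\begin{equation}\label{shift}
\sh\,A=\Pi\,C^{-1},\qquad \sh\,y=\tau(y)\,\sh,\qquad \Pi\,\tau(y)=\tau(y)\,\Pi .
\end{equation}
If $\Pi\,y=0$ on every $V^{\otimes m}$, then $y=0$.
\end{lemma}

\begin{proof}
On $V$ we have $\te_j\te_i=\tf_i\tf_j=0$ for $i\leq j$. Hence $C^{-1}$ and $T$
reduce to their constant and linear terms, and
\begin{equation*}
C^{-1}u_i=\nu_i^{-1}u_{i-1}+u_i,\qquad
A\,u_i=q^{-n/(n+1)}\big(\nu_i^{-1}u_i+u_{i+1}\big).
\end{equation*}
This proves the first identity for $m=1$. By \eqref{copA}, the induction step is
\begin{equation*}
(\sh\otimes\sh)\,\Delta^S(A)=(\sh A)_2\,(\sh A)'
=(\Pi C^{-1})_2\,(\Pi C^{-1})'=(\Pi\otimes\Pi)\,\Delta^S(C^{-1}).
\end{equation*}

On $V$ we have $\sh\,\te_i=\te_{i-1}\sh$ and $\sh\,k_{i+1}=k_i\,\sh$ for
$1\leq i\leq n$. By \eqref{four} and induction, $\sh\,\te_i=\te_{i-1}\sh$ on
$V^{\otimes m}$. This is the second identity.

The operator $\Pi$ is the projection on the eigenspace $\zeta_n=m/(n+1)$. It
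therefore commutes with $\te_1,\dots,\te_{n-1}$, which is the third identity.

For the last statement we may assume that $y$ is homogeneous, because $\Pi$
preserves weights. If $\lambda$ is dominant and $m=\sum_ii\,\lambda(h_i)$, then
$\lambda(\zeta_n)=m/(n+1)$. So $\Pi$ preserves $V_\lambda\subset V^{\otimes m}$
and $\xi\Pi=\xi$. Thus $\xi y=0$ for all large $\lambda$. As $y$ is an element of
$U_q(\mathfrak n_+)$ times some $q^h$, fact (V) gives $y=0$.
\end{proof}

\subsection{Two Linear Equations}

Put $\bar F=S^{-1}FS$ and
\begin{equation*}
X=\Delta^S(L)\,\bar F\,L'^{-1}.
\end{equation*}

\begin{lemma}\label{lem:X}
$X$ is a unitriangular element of $\cN\otimes\End W$, and
\begin{equation}\label{Xeq}
A_2\,\Theta\,X=X\,B_2^{-1},\qquad\qquad A'X=\Theta\,X\,A' .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{copA} we have $\Theta A_2A'=A'A_2\Theta$. So $A_2\Theta$ commutes with
$A_2A'=\Delta^S(A)$. By \eqref{Ldiag}, the operator
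\begin{equation*}
Q=\Delta^S(L)^{-1}\,(A_2\Theta)\,\Delta^S(L)
\end{equation*}
commutes with $\Delta(B)$, and so preserves the total weight. Up to terms that
strictly lower the total weight, its three factors are $1$, $B_2^{-1}\Theta$ and
$1$. Hence $Q=B_2^{-1}\Theta$. Now \eqref{ABRR} reads $Q\bar F=\bar FB_2^{-1}$,
which gives the first equation.

Using \eqref{Ldiag}, the zero weight of $\bar F$, and then the first equation, we
obtain
\begin{equation*}
A_2A'X=\Delta^S(L)\,\bar F\,B_2^{-1}B'^{-1}L'^{-1}=XB_2^{-1}A'=A_2\,\Theta XA'.
\end{equation*}
This is the second equation.

For small $x$, $\Delta^S(L)$ is the limit of
$\Delta^S(A^rB^r)=(A_2A')^r(B'B_2)^r$. This operator equals $(A^rB^r)'$ plus terms
that strictly lower the weights of $W$, and $(A^rB^r)'$ tends to $L'$. So $X$ is
unitriangular, whatever module $W_1$ is placed in the first factor. The element
$T_2\Theta$ of $\cN\otimes\End W$ is unitriangular. By Lemma~\ref{lem:tri}, the
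first equation of \eqref{Xeq} thus has a unitriangular solution in
$\cN\otimes\End W$. By uniqueness for $\mathcal A=\End W_1$, this solution acts
as $X$ on every $W_1\otimes W$.
\end{proof}

\subsection{Proof of the Theorem}\label{sec:end}

Put $G=L^{-1}U$ and
\begin{equation*}
Y=\Delta^S(U)\,\bar J\,G_2^{-1}\,U'^{-1}\ \in\ \cN\otimes\End W .
\end{equation*}
We show that both $Z=X$ and $Z=Y$ satisfy
\begin{equation}\label{rec}
Z=C'\,\tau_1(\Theta Z)\,C'^{-1}.
\end{equation}

\emph{The case $Z=X$.} Place $V^{\otimes m}$ in the first factor and multiply
$A'X=\Theta XA'$ on the left by $\sh_1$. By \eqref{shift},
\begin{equation*}
\Pi_1\,C'^{-1}X=\tau_1(\Theta X)\,\sh_1A'=\Pi_1\,\tau_1(\Theta X)\,C'^{-1}.
\end{equation*}
The matrix entries of $C'^{-1}X-\tau_1(\Theta X)C'^{-1}$ with respect to $W$ lie
in $\cN$. By the last statement of Lemma~\ref{lem:shift} they vanish.

\emph{The case $Z=Y$.} By \eqref{copU} and \eqref{Jrec},
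\begin{equation*}
\Delta^S(U)\,\bar J=C'\,\tau_1\big(\nabla(U)\,\Theta\,\bar J\big)
=C'\,\tau_1\big(\Theta\,\Delta^S(U)\,\bar J\big).
\end{equation*}
Moreover $\tau_1$ fixes $G_2$, and $U'=C'\,\tau_1(U')$. This gives \eqref{rec}.

\emph{Comparison.} It follows that $D=X^{-1}Y$ satisfies
$D=C'\tau_1(D)C'^{-1}$. Iterating $n$ times gives
$D=U'\,\varepsilon_1(D)\,U'^{-1}$. With the trivial module in the first factor,
both $X$ and $Y$ reduce to $L$. So $\varepsilon_1(D)=1$, and $X=Y$. This equality
can be rewritten as
\begin{equation*}
\Delta(G)\,J\,G_2^{-1}G'^{-1}=F\,S .
\end{equation*}

\emph{The diagonal factor.} From \eqref{blocks},
\begin{equation*}
\Delta(H)=H_1H_2\,q^{-\sum_i\zeta_i\otimes\zeta_i},\qquad
H'=H_1\,q^{\sum_i\zeta_i\otimes(\zeta_{i+1}-\zeta_i)},
\end{equation*}
so that $\Delta(H)\,S=H'H_2$. Since $M=HG$ and $F$ has weight zero,
\begin{equation*}
\Delta(M)\,J\,M_2^{-1}M'^{-1}=\Delta(H)\,F\,S\,H_2^{-1}H'^{-1}=F .
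\end{equation*}
This is \eqref{QDBE}. The element $M$ is invertible by construction. It is almost
$\nu$-rational with $b=H$, because $G$ and $\Delta(H)H_2^{-1}H'^{-1}=S^{-1}$ have
coefficients in $\KK$. Theorem~\ref{thm} is proved.\qed

\begin{corollary}
$J$ is a cocycle: $(\Delta\otimes\id)(J)J_{12}=(\id\otimes\Delta)(J)J_{23}$. The
constant $R$-matrix $R^J=J_{21}^{-1}RJ$ satisfies
\begin{equation*}
R(x)=M_2(xq^{h_1})\,M_1(x)\,R^J\,M_2(x)^{-1}M_1(xq^{h_2})^{-1}.
\end{equation*}
\end{corollary}

\begin{proof}
Write \eqref{QDBE} as $\Delta(M)J=FM'M_2$. It also holds at $xq^{h_3}$, with the
same $J$. Put $M_{123}=(\Delta\otimes\id)\Delta(M)$ and
$P=M_1(xq^{h_2+h_3})M_2(xq^{h_3})M_3(x)$. Applying \eqref{QDBE} twice on each line
gives
\begin{align*}
M_{123}\,(\Delta\otimes\id)(J)\,J_{12}&=(\Delta\otimes\id)(F)\,F_{12}(xq^{h_3})\,P,\\
M_{123}\,(\id\otimes\Delta)(J)\,J_{23}&=(\id\otimes\Delta)(F)\,F_{23}(x)\,P,
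\end{align*}
where the second line uses the zero weight of $F_{23}$. The right hand sides agree
by \eqref{QDCE}. The formula for $R(x)$ follows from \eqref{QDBE} and
$R\,\Delta(M)=\Delta^{\rm op}(M)R$.
\end{proof}

\begin{rem}
Equations \eqref{Ldiag} and \eqref{shift} give
$\sh\,U^{-1}L=\tau(U)^{-1}\sh ALB=\Pi\,U^{-1}LB$. Hence
$\sh\,M^{-1}=\Pi\,M^{-1}B$ on every $V^{\otimes m}$. For $m=1$ this says that
$(M^{-1})_{i+1,j}=\nu_j\,(M^{-1})_{i,j}$, which is the Vandermonde form found by
Cremmer and Gervais.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

The cocycles $F$ and $J$ solve linear equations of the same shape, \eqref{ABRR}
and \eqref{Jrec}. The first involves conjugation by $B$ and the second involves
the shift $\tau$. The factor $L$ replaces $B^{-1}$ by $A$, the factor $U$ twists
$\tau$ by $C$, and the identity $\sh A=\Pi C^{-1}$ matches the two results. It
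would be interesting to know whether a cyclic version of this identity shortens
the affine construction of \cite{BRT2} in the same way.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: the Abstract Sufficient Conditions}

In \cite[Section 4.2]{BRT} the explicit solution is preceded by a criterion for
unspecified building blocks. We restate it in our notation and deduce it from the
argument above. Put $\kappa=S^{-1}S_{21}K$.

\begin{theorem}[Buffenoir--Roche--Terras]
Let $H$ be an invertible diagonal element over $\tilde\KK$. Let $C$ and $T$ be
series of homogeneous elements of $U_q(\mathfrak b_+)$ and $U_q(\mathfrak b_-)$
respectively, over $\KK$, with weight zero term $1$. Put $A=B^{-1}T$ and assume
that
\begin{gather}
\Delta(H)S=H'H_2,\qquad C'=\kappa\,C_1\kappa^{-1},\qquad
T'=\kappa\,T_1\kappa^{-1},\label{ax1}\\
\Delta^S(C)=C'C_2,\qquad \Delta^S(T)=K^2T_2K^{-2}\,T',\label{ax2}\\
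A_2\,\Theta\,C'=C'\,\tau_1(\Theta)\,A_2\qquad\text{(the hexagonal relation)}.
\label{hex}
\end{gather}
Then the element $M$ defined by \eqref{M} solves Problem~\ref{pb}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:X} and Section~\ref{sec:end} depend on the form of $C$ and $T$ only
through Lemma~\ref{lem:cop} and the recursion \eqref{rec} for $X$. We check these
two points.

Write $C=\sum_jc_jy_j$, where the $y_j$ form a homogeneous basis of $\cN$ and the
$c_j$ lie in $U_q(\mathfrak h)$ over $\KK$. In $\Delta^S(C)=C'C_2$, the terms of
weight zero in the first factor give $\Delta(c_j)=1\otimes c_j$. So the $c_j$ are
scalars and $C\in\cN$.

For $y\in\cN$ we have $\kappa\,y_1\kappa^{-1}=\ell(y)$ and
$\kappa_{21}^{-1}y_1\kappa_{21}=\bar\ell(y)$, as one sees on generators. Also
$\kappa\kappa_{21}=K^2$, and (R) gives
$\nabla(a)=\kappa_{21}^{-1}\Delta^S(a)_{21}\kappa_{21}$. Therefore \eqref{ax1} and
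\eqref{ax2} yield $\nabla(T)=T'T_2$, hence \eqref{copA}, as well as $\ell(C)=C'$
and \eqref{copC} for $r=0$.

Let $\sigma$ be the endomorphism $\te_i\mapsto\te_{i-1}$, $k_{i+1}\mapsto k_i$
$(1\leq i\leq n)$ of the algebra generated by the $\te_i$ and the
$k_{i+1}^{\pm1}$. On generators, $(\tau\otimes\sigma)\phi=\phi\,\tau$ for
$\phi=\Delta^S,\nabla,\ell,\bar\ell$. So \eqref{copC} holds for all $r$, and
\eqref{copU} follows as before.

Finally, $Z=C'\tau_1(\Theta X)C'^{-1}$ is unitriangular. By \eqref{hex} and
\eqref{Xeq},
\begin{equation*}
A_2\Theta Z=C'\,\tau_1(\Theta\,A_2\Theta X)\,C'^{-1}=Z\,B_2^{-1}.
\end{equation*}
Hence $Z=X$ by Lemma~\ref{lem:tri}, which is \eqref{rec} for $X$.
\end{proof}

\end{document}
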